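\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\NP}{{\sf NP}}
\newcommand{\RP}{{\sf RP}}
\newcommand{\cn}{\textsc{Colouring}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rk}{\operatorname{rank}}

\title{\bf Colouring Square-Free Graphs\\ without Induced Paths on Seven or Eight Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gaspers, Huang and Paulusma proved that \cn{} for $(C_4,P_t)$-free graphs is polynomial-time solvable if $t\le 6$ and \NP-complete if $t\ge 9$. We prove that it is \NP-complete for $t=8$, which leaves $t=7$ as the only open case. For $t=7$ we give a randomized polynomial-time algorithm for graphs of bounded independence number. In particular, \cn{} for $(C_4,4P_1)$-free graphs belongs to \RP. This is one of the three minimal open cases for classes defined by forbidden induced subgraphs on four vertices. The algorithm is a deterministic reduction to \textsc{Exact Matching} and does not rely on bounded clique-width.
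\end{abstract}

\section{Introduction}

The \cn{} problem asks whether the vertex set of a given graph can be partitioned into at most $k$ independent sets, where $k$ is part of the input. Kr\'al', Kratochv\'il, Tuza and Woeginger~\cite{KKTW} determined its complexity on $H$-free graphs for every graph $H$. No such classification is known for two forbidden induced subgraphs, even when one is a cycle $C_s$ and the other is a path $P_t$. For the square $C_4$, the best bounds we are aware of are the following.

\begin{theorem}[\cite{GHP}]\label{t-ghp}
\cn{} is polynomial-time solvable for $(C_4,P_6)$-free graphs, and it is \NP-complete for $(C_4,3P_3,P_3+P_6,2P_5,P_9)$-free graphs.
\end{theorem}

This leaves the cases $t=7$ and $t=8$. Cameron, Huang, Penev and Sivaraman~\cite{CHPS} gave a polynomial-time algorithm for $(C_4,C_5,P_7)$-free graphs. As pointed out in~\cite{GHP}, an algorithm for all $(C_4,P_7)$-free graphs would have to handle $(C_4,4P_1)$-free graphs. This class is one of the three minimal cases left open by Lozin and Malyshev~\cite{LM} in their study of forbidden induced subgraphs on four vertices. Polynomial-time algorithms are known if one also forbids $C_5$ (Fraser et al.~\cite{FHHHL}) or $C_6$ (Penev; see~\cite[Theorem~1.1]{HJT}). Robin and Talon~\cite{RT} recently found further tractable subclasses. The whole class has unbounded clique-width, and its complexity is listed as open in~\cite{RT}.

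\subsection*{Our Main Results}

We settle the case $t=8$ in Section~\ref{s-hard}. Our hard instances form a subclass of the class in Theorem~\ref{t-ghp}.

\begin{theorem}\label{t-hard}
\cn{} is \NP-complete for $(C_4,3P_3,P_3+P_6,2P_4,P_8)$-free graphs.
\end{theorem}

In Section~\ref{s-alg} we treat the case $t=7$ for graphs of bounded independence number.

\begin{theorem}\label{t-alg}
For every fixed $s$, \cn{} for $(C_4,P_7,sP_1)$-free graphs reduces in deterministic polynomial time to polynomially many instances of \textsc{Exact Matching}. Hence it belongs to \RP.
\end{theorem}

Since $P_7$ contains an induced $4P_1$, we obtain the following.

\begin{corollary}\label{c-4p1}
\cn{} for $(C_4,4P_1)$-free graphs belongs to \RP. In particular, it is not \NP-complete unless $\NP=\RP$.
\end{corollary}

These results fall short of a complete dichotomy in two ways. We do not settle $(C_4,P_7)$-free graphs of unbounded independence number. Moreover, our algorithm is randomized, because no deterministic polynomial-time algorithm for \textsc{Exact Matching} in general graphs is known (see~\cite{Goel}).

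\subsection*{Our Methodology}

A $(C_4,sP_1)$-free graph can be partitioned into a bounded number of cliques, and the edges between two of them are described by a linear order. We cut these orders at a bounded number of places. A piercing theorem for $d$-intervals shows that any given kind of obstruction can be destroyed by such cuts, unless it occurs in a long and very regular sequence. From such a sequence we extract a forbidden induced subgraph or a better colouring. Once the obstructions are gone, exchanges in the style of Kempe chains turn the colouring problem into a matching problem with a bounded number of counting constraints.

For Theorem~\ref{t-hard} we borrow from~\cite{GHP} the idea of imposing lists of colours by attaching cliques to a palette clique. The new point is that the sets of palette vertices missed by these cliques can be chosen to be pairwise equal or disjoint. This is what shortens the induced paths.

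\section{Preliminaries}

A graph is \emph{$(H_1,\dots,H_p)$-free} if it has no induced subgraph isomorphic to any $H_i$. We write $G+H$ for disjoint union and $rG$ for $r$ disjoint copies of $G$. An \emph{atom} is a connected graph that cannot be disconnected by deleting a clique.

Let $A$ and $B$ be non-empty cliques, possibly equal. They are \emph{joined} if $A\cup B$ is a clique, and \emph{anti-complete} if they are disjoint and no edge runs between them. They \emph{touch} if they are not anti-complete. They are \emph{mixed} if they touch but are not joined.

The \textsc{Exact Matching} problem asks for a perfect matching with a prescribed number of red edges in a graph whose edges are red or blue. The class \RP{} consists of the problems with a randomized polynomial-time algorithm that rejects every no-instance and accepts every yes-instance with probability at least $1/2$. A \emph{$d$-interval} is a union of at most $d$ closed intervals of the real line. We use three known results; the third sharpens a theorem of Gy\'arf\'as and Lehel~\cite{GL}.

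\begin{theorem}[\cite{Tarjan}]\label{t-tarjan}
Given an $n$-vertex graph $G$, one can find in polynomial time at most $n$ induced subgraphs that are atoms, such that $G$ is $k$-colourable if and only if each of them is.
\end{theorem}

\begin{theorem}[\cite{MVV}]\label{t-mvv}
There is a randomized polynomial-time algorithm that finds a solution of \textsc{Exact Matching} with probability at least $1/2$ whenever one exists.
\end{theorem}

\begin{theorem}[\cite{Alon}]\label{t-alon}
If a finite family of $d$-intervals has no $\nu+1$ pairwise disjoint members, then some set of at most $2d^2\nu$ points meets all its members.
\end{theorem}

\section{Partitions and Patterns}\label{s-pat}

In Sections~\ref{s-pat} and~\ref{s-alg}, we fix $s\ge4$ and let $G$ be a $(C_4,sP_1)$-free graph on $n$ vertices. \emph{Bounded} means bounded by a function of $s$.

We first partition $V(G)$ into $m=\binom s2$ possibly empty cliques $Q_1,\dots,Q_m$ by an argument of Wagon~\cite{Wagon}. Find a maximum independent set $I$. The common neighbours of two vertices of $I$ form a clique, as $G$ is $C_4$-free. A vertex $v\in I$ forms a clique with the vertices whose only neighbour in $I$ is $v$, as $I$ is maximum. These cliques cover $V(G)$.

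Since $G$ is $C_4$-free, the neighbourhoods of the vertices of one clique in a disjoint clique are nested. So for $i<j$ we can fix a linear order on $Q_i\cup Q_j$ in which $u\in Q_i$ is adjacent to $v\in Q_j$ exactly when $v$ precedes $u$. For $Z\subseteq V(G)$, let $\cP(Z)$ be the following partition of $V(G)\setminus Z$ into \emph{parts}. Two vertices are in the same part if they lie in the same $Q_i$ and no vertex of $Z$ lies between them in any of the orders. Every part is a clique, and a set $Z$ of bounded size gives a bounded number of parts.

\subsection{Uniform Sequences}

A \emph{configuration} is a tuple $(A_1,\dots,A_r)$ of non-empty sets, each contained in some $Q_i$. It \emph{survives} $Z$ if each entry is contained in a part of $\cP(Z)$. In our applications the entries play prescribed roles. The \emph{shape} of a configuration records these roles and whether each two entries are joined, anti-complete or mixed.

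A sequence of configurations $(A^t_1,\dots,A^t_r)$, $t=1,\dots,N$, of the same shape is \emph{uniform over $Z_0$} if:
\begin{itemize}
\item for each $a$, all sets $A_a^t$ lie in one part of $\cP(Z_0)$, called their \emph{parent};
\item for $t\ne t'$, the sets $A_a^t$ and $A_b^{t'}$ are disjoint, they are joined or anti-complete, and which of the two holds depends only on $a$, on $b$ and on whether $t<t'$.
\end{itemize}
Throughout, $N$ is a sufficiently large absolute constant.

\begin{lemma}\label{l-cut}
Let $Z_0$ have bounded size. Let $\mathcal F$ be a family of configurations that survive $Z_0$ and have bounded length and boundedly many shapes. Then either no member of $\mathcal F$ survives some set $Z\supseteq Z_0$ of bounded size, or $\mathcal F$ contains a sequence that is uniform over $Z_0$.
\end{lemma}

\begin{proof}
Lay out the $\binom m2$ orders on disjoint segments of the real line. Each entry of a configuration spans an interval in each of the $m-1$ orders that contain it. So each configuration gives a $d$-interval, with $d$ bounded.

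Suppose that a bounded set of points meets all these $d$-intervals. We may assume that the points are positions of vertices. Add these vertices to $Z_0$ to obtain $Z$. Every member of $\mathcal F$ has an entry that contains a vertex of $Z$ or has two vertices separated by a vertex of $Z$. So no member survives $Z$.

Otherwise, Theorem~\ref{t-alon} gives as many members with pairwise disjoint $d$-intervals as we wish. Entries of two different such members are disjoint. They are joined if they lie in the same $Q_i$. If they lie in $Q_i$ and $Q_j$ with $i\neq j$, one precedes the other in the order on $Q_i\cup Q_j$, so they are joined or anti-complete. The pigeonhole principle and Ramsey's theorem now give a uniform sequence.
\end{proof}

We use Lemma~\ref{l-cut} as follows. For every $Z\supseteq Z_0$ we call certain tuples of parts of $\cP(Z)$ \emph{bad}, and we let $\mathcal F$ consist of the bad tuples for all $Z$. If bad tuples cannot form a uniform sequence, then some $Z\supseteq Z_0$ of bounded size has no bad tuple.

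\subsection{Patterns}

The \emph{pattern} of a uniform sequence has one \emph{node} for each position in the tuple. A pair $AB$ of nodes is \emph{solid} if $A^t$ and $B^{t'}$ are joined for all $t\neq t'$, and \emph{void} if they are anti-complete for all $t\ne t'$. Otherwise it is an \emph{arc}. We direct it as $A\to B$ if $A^t$ and $B^{t'}$ are joined exactly when $t>t'$. Reversing the sequence reverses all arcs.

We call $t$ the \emph{time} of the vertices of $A^t$. Letters $a,a'$ denote vertices of the node $A$, and $a<b$ means that $a$ is earlier than $b$. Vertices that we choose will have distinct times, unless stated otherwise. Two vertices of the same node are adjacent, and for an arc $A\to B$ the vertices $a$ and $b$ are adjacent exactly when $a>b$. We may choose up to $N$ vertices in any order of time. Hence we can prescribe their adjacencies along arcs freely, provided that the resulting order constraints are acyclic.

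\begin{enumerate}[label=\bfseries (P\arabic*)]
\item\label{p1} \emph{Entries that touch do not give a void pair, and entries that are not joined do not give a solid pair. So mixed entries give an arc. Conversely, the ends of an arc have mixed parents.}

Entries in the same $Q_i$ give a solid pair. Otherwise, two edges $a^1b^1,a^2b^2$ across a void pair would give an induced $C_4$, and so would two non-edges $a^1b^1,a^2b^2$ across a solid pair. The last statement is immediate.

\item\label{p2} \emph{If $A\to B\to C$, then $AC$ is void. In particular, no three arcs form a triangle.}

Otherwise choose $a$ and $c$ adjacent, and choose $b$ earlier and $b'$ later than both. Then $a,b,b',c$ induce a $C_4$. Every orientation of a triangle contains a directed path with two arcs.

\item\label{p3} \emph{The nodes that form an arc with a node $X$ split into classes, called the \emph{sides} of $X$, such that pairs within a side are solid and pairs from different sides are void.}

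By~\ref{p2}, such pairs are solid or void. Suppose that $UV$ and $VW$ are solid and $UW$ is void. Choose $x$ adjacent to $u$ and $w$ but not to $v$. Then $x,u,v,w$ induce a $C_4$.
\end{enumerate}

\begin{lemma}\label{l-sides}
There is a set $Z_1$ of bounded size such that the following holds in $\cP(Z)$ for every $Z\supseteq Z_1$. The parts that are mixed with a part $X$ split into \emph{sides}, such that parts in the same side are joined and parts in different sides are anti-complete. If $G$ is $4P_1$-free, then every part has at most two sides.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l-cut} with $Z_0=\emptyset$ and the following bad tuples:
\begin{itemize}
\item three pairwise mixed parts;
\item a part mixed with $U,V,W$, where $V$ touches $U$ and $W$, but $U$ and $W$ are not joined;
\item if $G$ is $4P_1$-free, a part mixed with three parts, no two of which are joined.
\end{itemize}
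By \ref{p1}--\ref{p3}, the first two kinds do not form uniform sequences. For the third kind, the pattern is a star of arcs whose leaves are pairwise void, and this yields a $4P_1$. We obtain $Z_1$ such that the statement holds for $\cP(Z_1)$.

Now let $Z\supseteq Z_1$. Mixed parts of $\cP(Z)$ lie in mixed parts of $\cP(Z_1)$. So each part of $\cP(Z)$ inherits its sides from the part of $\cP(Z_1)$ that contains it.
\end{proof}

We fix $Z_1$ and write $\cP=\cP(Z_1)$. From now on uniform sequences are uniform over $Z_1$, so parents are parts of $\cP$. By the last paragraph of the proof, entries in the same side of an entry $X$ have joined parents and give a solid pair. Entries in different sides have anti-complete parents and give a void pair.

\section{The Algorithmic Result}\label{s-alg}

In Section~\ref{s-swap} we state the structural property on which the algorithm rests. We prove it in Sections~\ref{s-three} and~\ref{s-four}, and we give the algorithm in Section~\ref{s-proof}.

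\subsection{Types and Swaps}\label{s-swap}

Let $Z\supseteq Z_1$. A \emph{type} is a set of parts of $\cP(Z)$, no two of which are joined. The type of an independent set disjoint from $Z$ is the set of parts that it meets. A type containing $X$ \emph{uses} a side $S$ of $X$ if it contains a part of $S$. This part is then unique.

Let $\tau$ and $\tau'$ be types containing $X$, and let $S$ be a side of $X$ used by at least one of them. Consider the graph on the disjoint union of $\tau\setminus\{X\}$ and $\tau'\setminus\{X\}$ in which two members are adjacent if they touch. Its \emph{$S$-component} is the connected component that contains the members from $S$. The \emph{$S$-swap} moves each member of this component to the other type. The result is again a pair of types. The swap neither creates nor separates a mixed pair within a type, except for pairs that involve $X$.

Let $\cT$ be a set of types. A part $X$ is a \emph{centre} of $\cT$ if some type in $\cT$ contains $X$ and uses at least two of its sides. We call $\cT$ \emph{flexible} if the following holds for every centre $X$ and all $\tau,\tau'\in\cT$ containing $X$.
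\begin{quote}
Suppose that $X$ has at least three sides, or that $\tau$ and $\tau'$ use a common side of $X$. Then, for every side $S$ used by $\tau$ or $\tau'$, the $S$-component has no member from another side of $X$, and the $S$-swap yields two types in $\cT$.
\end{quote}

\begin{proposition}\label{p-flex}
Let $G$ be a $k$-colourable $(C_4,P_7,sP_1)$-free atom. Then there are a set $Z\supseteq Z_1$ of bounded size, a flexible set $\cT$ of types, and a $k$-colouring of $G$ in which every colour class disjoint from $Z$ has its type in $\cT$.
\end{proposition}

\subsection{Independence Number at Most Three}\label{s-three}

Here we prove Proposition~\ref{p-flex} when $G$ is $4P_1$-free. For non-adjacent vertices $u,v$ in mixed parts of $\cP$, let
\[c(u,v)=|(N(u)\cap N(v))\setminus Z_1|.\]
For all other pairs let $c(u,v)=0$. Fix a $k$-colouring that minimizes the sum $\Phi$ of $c(u,v)$ over all pairs of vertices with the same colour.

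\begin{claim}\label{c-mono}
Let $W\in\cP$, and let $x,x'$ lie in parts from the same side of $W$. Let $w\in W$ be adjacent to neither of them, and let $w^*\in W$ be adjacent to $x$ but not to $x'$. Then $c(x',w)<c(x,w)$.
\end{claim}

\begin{proof}
Let $z\notin Z_1$ be a common neighbour of $x'$ and $w$. Its part $R$ touches $W$. If $R$ is joined to $W$, then $z$ is adjacent to $x$, as otherwise $x',x,w^*,z$ induce a $C_4$. If $R$ is mixed with $W$, then it is in the same side as the parts of $x'$ and $x$, and again $z$ is adjacent to $x$. Finally, $w^*$ is counted in $c(x,w)$ but not in $c(x',w)$.
\end{proof}

\begin{claim}\label{c-exch}
No uniform sequence has nodes $W,X,U,X',U',P$ with all of the following properties:
\begin{itemize}
\item $W\to X\to U\to P\to W$ and $W\to X'\to U'\to P$;
\item $XX'$ is solid or $X=X'$, and $UU'$ is solid;
\item for every time $t$, there are colour classes $\{w^t,x^t,u^t\}$ and $\{x'^t,u'^t,p^t\}$ whose vertices lie in the corresponding entries.
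\end{itemize}
\end{claim}

\begin{proof}
Replace the classes $\{w^1,x^1,u^1\}$ and $\{x'^3,u'^3,p^3\}$ by $\{x^1,u^1,p^3\}$ and $\{w^1,x'^3,u'^3\}$. The new sets are independent, by the directions of the arcs and since $XP$ and $WU'$ are void by~\ref{p2}.

Claim~\ref{c-mono}, applied with $w^*=w^2$, gives $c(x'^3,w^1)<c(x^1,w^1)$. Applied to the parent of $P$ with $w^*=p^2$, it gives $c(u^1,p^3)<c(u'^3,p^3)$. No three parts of $\cP$ are pairwise mixed, so $c(x^1,p^3)=c(w^1,u'^3)=0$. Hence $\Phi$ decreases, a contradiction.
\end{proof}

\begin{claim}\label{c-square}
Suppose that $XU$ and $XW$ are arcs of a pattern and that $UW$ and $XP$ are void. Then either $X,U,P,W$ form a directed cycle, or one of $PU$, $PW$ is solid and the other is void.
\end{claim}

\begin{proof}
Suppose that the four nodes do not form a directed cycle. Then we can choose $x,u,p,w$ so that all arcs among them become edges, and also so that all become non-edges. The first choice gives a $C_4$ unless one of $PU,PW$ is void. The second gives a $4P_1$ unless one of them is solid.
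\end{proof}

For $Z\supseteq Z_1$, call a part $X$ of $\cP(Z)$ \emph{central} if the type of some colour class disjoint from $Z$ contains $X$ and uses both sides of $X$.

\begin{claim}\label{c-tame}
There is a set $Z\supseteq Z_1$ of bounded size such that:
\begin{enumerate}[(a)]
\item no two central parts are mixed;
\item if a colour class disjoint from $Z$ has type $\{X,U',P\}$, where $X$ is central and $U'$ is in a side of $X$, then $P$ is anti-complete to all parts in that side and joined to all parts in the other side.
\end{enumerate}
\end{claim}

\begin{proof}
We turn each violation into a bad tuple and show that a uniform sequence of such tuples contradicts Claim~\ref{c-exch}. Lemma~\ref{l-cut} then gives $Z$.

Suppose that $X$ and $U'$ are central and mixed. There is a class of type $\{W,X,U\}$, where $U$ and $U'$ are in one side of $X$ and $W$ is in the other. There is also a class of type $\{X',U',P\}$, where $X'$ and $X$ are in one side of $U'$ and $P$ is in the other. These six parts form the bad tuple. In the pattern, $XU$, $XW$, $XU'$, $U'X'$ and $U'P$ are arcs. The pairs $UW$, $U'W$, $XP$ and $X'P$ are void, and $UU'$ and $XX'$ are solid.

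As $PU'$ is an arc, Claim~\ref{c-square} shows that $X,U',P,W$ form a directed cycle. After reversing time if necessary, $W\to X\to U'\to P\to W$. As $PW$ is an arc, Claim~\ref{c-square} also applies to $X,U,P,W$ and to $U',X',W,P$. It gives $X\to U\to P$ and $W\to X'\to U'$. This contradicts Claim~\ref{c-exch}.

Now suppose that (b) fails. There is a class of type $\{W,X,U\}$ with $U,U'$ in one side of $X$ and $W$ in the other. There are also parts $U''$ and $W''$ in these respective sides such that $P$ touches $U''$ or is not joined to $W''$. These seven parts form the bad tuple. In the pattern, neither $XP$ nor $U'P$ is solid.

If $XP$ were an arc, the parent of $P$ would be in a side of the parent of $X$. It is not joined to the parent of $U'$, so it would be in the same side as the parent of $W''$. Then $P$ would be anti-complete to $U''$ and joined to $W''$, which is false. So $XP$ is void.

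Suppose that $X,U',P,W$ do not form a directed cycle. By Claim~\ref{c-square}, $PU'$ is void and $PW$ is solid. Applying that claim to $X,U'',P,W$ and to $X,U',P,W''$ shows that $PU''$ is void and $PW''$ is solid. This contradicts~\ref{p1}. So we may assume that $W\to X\to U'\to P\to W$. Claim~\ref{c-square} then gives $X\to U\to P$, which contradicts Claim~\ref{c-exch} with $X'=X$.
\end{proof}

Take $Z$ as in Claim~\ref{c-tame}. Let $\cT$ consist of the types with at most three parts that satisfy two conditions:
\begin{itemize}
\item every member that is mixed with two other members is central;
\item if a central member $X$ is mixed with a member $U$, then the third member, if present, is anti-complete to the side of $X$ containing $U$ and joined to the other side.
\end{itemize}
By (b), the types of the colour classes disjoint from $Z$ lie in $\cT$.

It remains to show that $\cT$ is flexible. A centre $X$ of $\cT$ is central and has exactly two sides $L$ and $R$. Let $\tau=\{X,U,P\}$ and $\tau'=\{X,U',P'\}$ be in $\cT$ with $U,U'\in L$, where $P$ or $P'$ may be absent. Both $P$ and $P'$ are anti-complete to $L$ and joined to $R$. So the $L$-component is $\{U,U'\}$. If $R$ is used, the $R$-component consists of the remaining members.

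Either swap yields the types $\{X,U',P\}$ and $\{X,U,P'\}$. Every mixed pair in these types consists of $X$ and a part that is not central, by (a). So the two conditions need only be checked at $X$, where they hold. This proves Proposition~\ref{p-flex} for $4P_1$-free graphs.

\subsection{Independence Number at Least Four}\label{s-four}

Now let $G$ be a $(C_4,P_7,sP_1)$-free atom that contains a $4P_1$. We show that for a suitable $Z$, the set of all types is flexible.

\begin{lemma}\label{l-nocycle}
No pattern contains a directed cycle of length four.
\end{lemma}

\begin{proof}
Suppose that $A\to B\to C\to D\to A$. By~\ref{p2}, $AC$ and $BD$ are void. Fix one vertex of each of the four nodes at each time. For a set $T$ of times, let $H(T)$ be the set of fixed vertices with times in $T$.

Call a vertex $v\notin H(T)$ \emph{regular on $T$} if, within $H(T)$, it is adjacent to all or none of the vertices of each node. In the first case we say that it \emph{sees} the node. By the pigeonhole principle, every sufficiently large set of times has a large subset on which a given vertex is regular.

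Let $v$ be regular on a large set. If $v$ sees $A$ and $C$, then it sees $B$ and $D$, since suitable non-adjacent $a,c$ have a common neighbour in either of these nodes. If $v$ sees only $A$, then $v,a,b,b',c,c',d$ is an induced $P_7$ for $b<c<d<a<b'<c'$. So, by symmetry, $v$ sees no node, all four nodes, or exactly two consecutive nodes.

We next show that $H(T)$ dominates $G$ whenever $T$ is sufficiently large. Otherwise, let $Y$ be a component of the graph obtained by deleting $H(T)$ and all its neighbours. Let $v\notin Y$ have a neighbour $y\in Y$, and let $T'\subseteq T$ be a large set on which $v$ is regular.
\begin{itemize}
\item Suppose that $v$ sees exactly $A$ and $B$. Then $y,v,b,c,c',d,d'$ is an induced $P_7$ for $c<d<b<c'<d'$ in $H(T')$.
\item Suppose that $v$ sees no node. It has a neighbour $h\in H(T)$. By symmetry, $h$ is in $A$ and at least four times of $T'$ are earlier than $h$. Then $y,v,h,b,c,c',d$ is an induced $P_7$ for $c<d<b<c'<h$, with $b,c,c',d\in H(T')$.
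\end{itemize}
So $v$ sees all four nodes. Let $h\in H(T)$. By symmetry, $h$ is in $A$ and there are $a<b<h$ with $a,b\in H(T')$. Then $h$ and $v$ are common neighbours of the non-adjacent vertices $a$ and $b$, so they are adjacent. Thus every neighbour of $Y$ is adjacent to all of $H(T)$. As $H(T)$ is not a clique, the neighbours of $Y$ form a clique. This clique separates $Y$ from $H(T)$, a contradiction.

Finally, take four pairwise non-adjacent vertices and a large set $T$ on which all four are regular. Each of them sees some node. No two of them see the same two consecutive nodes, as this would give a $C_4$. So we can name them $z_{AB},z_{BC},z_{CD},z_{DA}$ after the nodes they see. For $a<b<c$, the path $z_{DA},a,z_{AB},b,z_{BC},c,z_{CD}$ is an induced $P_7$.
\end{proof}

\begin{lemma}\label{l-path}
Let $X$ be a node of a pattern. Suppose that two different sides of $X$ are connected by a path of non-void pairs that avoids $X$ and all nodes solid to $X$. Then $X$ has exactly two sides, and for each side there is a node that is void to $X$ and solid to all nodes of that side.
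\end{lemma}

\begin{proof}
Let $U,H_1,\dots,H_r,W$ be a shortest such path, over all pairs of sides. Then $r\ge1$, non-consecutive nodes of the path are void, and all $H_i$ are void to $X$. If $r=1$, then by Lemma~\ref{l-nocycle} we can turn all arcs among $X,U,H_1,W$ into edges, which gives a $C_4$. So $r\ge2$.

\smallskip\noindent
$(*)$ \emph{The path does not have three consecutive arcs of which two consecutive ones form a directed path.}

\smallskip\noindent
Otherwise, up to symmetry, there are consecutive nodes $A,B,C,D$ with $A\to B\to C$ such that $CD$ is an arc. Choose $a'<b<a<c<b'$. Choose $d$ and $d'$ on opposite sides of $c$ in time, with $d$ adjacent to $c$. Then $a',a,b,b',c,d,d'$ is an induced $P_7$. This proves $(*)$.

By $(*)$, the path is not a directed path of arcs. So, whatever the times of $u$ and $w$, we can choose $h_1,\dots,h_r$ such that $u,h_1,\dots,h_r,w$ is an induced path. Choose $x,x',w$ close together in time, with $w$ adjacent to $x$ but not to $x'$. Choose $u$ much earlier or much later, so that it is adjacent to neither $x$ nor $x'$. Then $u,h_1,\dots,h_r,w,x,x'$ is an induced path. Hence $r=2$.

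Let $V$ be a node in the side of $U$, possibly $U$ itself. We show that $VH_1$ is solid. By minimality, $VH_2$ is void.
\begin{itemize}
\item Suppose that $VH_1$ is void. By~\ref{p2}, the arcs $XU$ and $XV$ have the same direction. Choose $v$ close to $u$ in time. Then $v,u,h_1,h_2,w,x,x'$ is an induced $P_7$.
\item Suppose that $VH_1$ is an arc. We may then assume that $V=U$. Choose $u',u,h_1$ close together, at the time previously chosen for $u$, with $h_1$ adjacent to $u$ but not to $u'$. By $(*)$, the nodes $H_1,H_2,W$ do not form a directed path of arcs. So we can choose $h_2$ adjacent to $h_1$ and $w$. Then $u',u,h_1,h_2,w,x,x'$ is an induced $P_7$.
\end{itemize}
So $H_1$ is solid to the side of $U$. By symmetry, $H_2$ is solid to the side of $W$.

Finally, suppose that $V$ is in a third side. By minimality, $V$ is void to $H_1$ and $H_2$. Choose $x$ adjacent to $u$ but not to $w$, and choose $h_1,h_2$ as before. Choose $v$ adjacent to $x$ and $v'$ non-adjacent to $x$. Then $v',v,x,u,h_1,h_2,w$ is an induced $P_7$.
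\end{proof}

Suppose that the set of all types of $\cP(Z)$ is not flexible, as witnessed by $X,\tau,\tau'$. Form a bad tuple from $X$ and the members of $\tau\setminus\{X\}$ and $\tau'\setminus\{X\}$. If $X$ has at least three sides, add one part from each of three different sides. A type has at most $m$ members, so the tuple has bounded length.

Consider a uniform sequence of such tuples. Some $S$-component meets two sides of $X$, so by~\ref{p1} the pattern satisfies the hypothesis of Lemma~\ref{l-path}. Hence the node $X$ has only two sides, and no parts were added to the tuple. Therefore $\tau$ and $\tau'$ use a common side, through parts $U\in\tau$ and $U'\in\tau'$. Lemma~\ref{l-path} gives a node $H$ that is void to $X$ and solid to both $U$ and $U'$. But $H$ is another member of $\tau$ or of $\tau'$, so it is not joined to $U$ or not joined to $U'$. This contradicts~\ref{p1}.

By Lemma~\ref{l-cut}, the set of all types is flexible for some $Z\supseteq Z_1$ of bounded size. This completes the proof of Proposition~\ref{p-flex}.

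\subsection{Proof of Theorem~\ref{t-alg}}\label{s-proof}

We may assume that $k\le n$ and, by Theorem~\ref{t-tarjan}, that $G$ is an atom. The algorithm tries polynomially many guesses and accepts only after checking that it has constructed a $k$-colouring. So it suffices to show that one guess succeeds when $G$ is $k$-colourable.

Take $Z$, $\cT$ and a colouring as in Proposition~\ref{p-flex}. We guess $Z$ and the colour classes that meet $Z$. These are boundedly many sets, each with fewer than $s$ vertices. Let $G'$ be the graph obtained by deleting them, and let $k'$ be the number of remaining classes. Parts and sides still refer to $\cP(Z)$ in $G$.

\paragraph{Step 1: sorting the colouring.}
For a vertex $x$ of $G'$ in a part $X$, let $\sigma(x)$ be the set of sides of $X$ used by the type of its colour class. The union of a side $S$ of $X$ is a clique. So we can number the vertices of $X$ by a function $\rk_S$ such that their neighbourhoods in this clique increase with the rank. Among the $k'$-colourings of $G'$ with all types in $\cT$, choose one that minimizes
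\[\Psi=\sum_x\sum_{S\in\sigma(x)}\rk_S(x).\]

\begin{claim}\label{c-sort}
Let $X$ be a centre, let $x,x'\in X\cap V(G')$, and let $S\in\sigma(x)\setminus\sigma(x')$. If $X$ has at least three sides or $\sigma(x)\cap\sigma(x')\ne\emptyset$, then $\rk_S(x)<\rk_S(x')$.
\end{claim}

\begin{proof}
Suppose not. Perform the $S$-swap on the classes of $x$ and $x'$, moving vertices along with their parts. One moved vertex $u$ lies in a part of $S$. It is not adjacent to $x$, and hence not to $x'$. By flexibility, all other moved vertices lie in parts anti-complete to $X$. So we obtain a colouring, and its types are in $\cT$. The only change to $\sigma$ is that $S$ passes from $x$ to $x'$. Thus $\Psi$ decreases, a contradiction.
\end{proof}

We now divide the vertices of $G'$ into three groups.
\begin{itemize}
\item Let $X$ be a centre with at least three sides. By Claim~\ref{c-sort}, for each side $S$ there is a threshold such that $S\in\sigma(x)$ exactly when $\rk_S(x)$ is at most that threshold. We call the vertices of $X$ \emph{fixed}.
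\item Let $X$ be a centre with exactly two sides $L,R$. Take as thresholds the largest values of $\rk_L$ and of $\rk_R$ among the vertices with $\sigma=\{L,R\}$, or $0$ if there are none. We call a vertex of $X$ \emph{double} if it exceeds neither threshold. By Claim~\ref{c-sort}, a double vertex has $\sigma=\emptyset$ or $\sigma=\{L,R\}$.
\item All other vertices are \emph{single}. They satisfy $|\sigma|\le1$.
\end{itemize}
We guess the centres, the thresholds, and the number of classes of each type. This gives a list of $k'$ types. An \emph{occurrence} is a member $X$ of one of the types in the list. Its \emph{kind} is $(X,\sigma)$, where $\sigma$ is the set of sides of $X$ used by that type. A \emph{link} is a pair of mixed occurrences in the same type of the list. Its \emph{label} is the pair of their kinds.

\paragraph{Step 2: finding a matching.}
We build a graph $H$. A single vertex has one copy in $H$, which serves all sides of its part. A fixed vertex $x$ has one copy for each side in $\sigma(x)$. A double vertex has one copy for each of its two sides, and these copies are joined by an unlabelled edge.

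Let $u\in U$ and $v\in V$ be non-adjacent vertices of $G'$ in mixed parts. Let $S$ be the side of $U$ containing $V$, and let $S^*$ be the side of $V$ containing $U$. We join the copy of $u$ for $S$ to the copy of $v$ for $S^*$, if both exist. We label this edge with a pair of kinds. The kind for $u$ is $(U,\sigma(u))$ if $u$ is fixed, $(U,\{L,R\})$ if $u$ is double with sides $L,R$, and $(U,\{S\})$ if $u$ is single. The kind for $v$ is defined in the same way.

We seek a matching that covers all copies of fixed and double vertices and, for each label, has as many edges as the list has links with that label. The colouring of Step~1 provides one: take its pairs of equally coloured vertices in mixed parts, and the unlabelled edges of the double vertices with $\sigma=\emptyset$.

Finding such a matching is an instance of \textsc{Exact Matching}, by a standard encoding (see, for example,~\cite{DGMP}). Guess the number of uncovered copies, and add that many new vertices adjacent to all copies of single vertices. Give the edges with the $i$th label weight $q^i$, where $q$ exceeds the number of vertices. The total weight of a perfect matching then determines the number of edges with each label. As the number of labels is bounded, the weights are polynomial in $n$. Finally, replace each edge of weight $w\geq 1$ by a path with $2w-1$ edges that are alternately red and blue, starting with red. Colour all other edges blue.

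\paragraph{Step 3: assembling the colour classes.}
Take any matching as in Step~2. Give each vertex $x\in X$ of $G'$ the kind $(X,\sigma^*)$, where $\sigma^*$ is the set of sides on which $x$ is matched by a labelled edge. This agrees with the labels of those edges. For $\sigma\neq\emptyset$, the label counts show that there are equally many vertices and occurrences of kind $(X,\sigma)$. By subtraction, this also holds for $\sigma=\emptyset$. Assign the vertices of kind $(X,\emptyset)$ bijectively to the occurrences of that kind.

Next, assign the labelled matching edges bijectively to the links with the same labels. For each occurrence $o$ of kind $(X,\sigma)$ and each $S\in\sigma$, this gives a vertex $f_S(o)\in X$, namely the end in $X$ of the edge assigned to the link of $o$ on side $S$. Two properties hold:
\begin{enumerate}[(i)]
\item for each kind $(X,\sigma)$ and each $S\in\sigma$, the map $f_S$ is a bijection from the occurrences to the vertices of that kind;
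\item the two vertices assigned to the ends of a link are non-adjacent.
\end{enumerate}
If $f_S(o)$ does not depend on $S$ for any $o$, then every type in the list has been filled with an independent set. These sets form a $k'$-colouring of $G'$.

To reach this situation, fix a side $S_0\in\sigma$ for each kind with $\sigma\ne\emptyset$. Suppose that $f_S(o)\neq f_{S_0}(o)$ for an occurrence $o$ of $X$. By (i), there is an occurrence $o'\neq o$ of the same kind with $f_S(o')=f_{S_0}(o)$. The part $X$ is a centre, and the types of $o$ and $o'$ use a common side. Perform the $S$-swap on these two types, moving each occurrence together with its assigned vertices, and interchange $f_S(o)$ and $f_S(o')$.

By flexibility the new types are in $\cT$, and the only change to the links is that $o$ and $o'$ exchange their partners on side $S$. So all kinds are preserved, and so are (i) and (ii). Before the swap, $f_S$ and $f_{S_0}$ disagreed at both $o$ and $o'$. Now they agree at $o$, and no other value has changed. Hence, after at most $mn$ swaps, we obtain a $k'$-colouring of $G'$, and with it a $k$-colouring of $G$.

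The algorithm never needs to know $Z_1$ or $\cT$. It discards a guess if any step cannot be carried out or more than $mn$ swaps are needed. It is deterministic apart from the calls to \textsc{Exact Matching}. Theorem~\ref{t-mvv}, with repetition to reduce the error probability, completes the proof.\qed

\section{The Hardness Result}\label{s-hard}

\begin{proof}[Proof of Theorem~\ref{t-hard}]
Membership in \NP{} is clear. We reduce from \textsc{Vertex Cover}~\cite{Karp}. Let $(V,E)$ be a graph with $|E|\geq2$, and let $0\le\ell\le|V|$. Put
\[X=V\cup\{x_{e,v}: e\in E,\ v\in e\},\qquad k=|X|,\qquad t=|E|+\ell.\]
For each edge $e=uv$ we form three pairs of subsets of $X$:
\[(\{u\},\{x_{e,u}\}),\qquad(\{v\},\{x_{e,v}\}),\qquad(\{x_{e,u},x_{e,v}\},\emptyset).\]
List all these pairs as $(F_j,S_j)$, $j\in J$. Each $F_j\cup S_j$ has two elements, and $F_j\cap S_j=\emptyset$. The construction depends on two further properties:
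\begin{center}
the sets $S_j$ are pairwise disjoint, and any two sets $F_j$ are equal or disjoint.
\end{center}
We construct a graph $G$ as follows.
\begin{itemize}
\item Make $X$ a clique, and add a clique $C$ of size $t$.
\item For each $j$, add a clique $B_j$ of size $|F_j|$, and join it to $X\setminus F_j$.
\item For each $j$, add a clique $A_j$ of size $k-t-1\geq1$, and join it to $B_j\cup S_j\cup C$.
\end{itemize}
There are no other edges.

\begin{claim}\label{c-iff}
$G$ is $k$-colourable if and only if $(V,E)$ has a vertex cover of size at most $\ell$.
\end{claim}

In a $k$-colouring we may identify the colours with the vertices of $X$. Then $B_j$ receives exactly the colours in $F_j$, and $C$ may receive any set $M$ of $t$ colours. The clique $A_j$ can be coloured if and only if $|F_j\cup S_j\cup M|\le t+1$, that is, if and only if $M$ meets $F_j\cup S_j$. So $G$ is $k$-colourable if and only if some $t$-element subset of $X$ meets all sets $F_j\cup S_j$.

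These sets are the edges of the graph obtained from $(V,E)$ by subdividing each edge twice, and we finish with Poljak's argument~\cite{Poljak}. Given a vertex cover of size $\ell$, choose for each edge $e=uv$ an end $u$ in the cover and add $x_{e,v}$. This gives a suitable set $M$. Conversely, a suitable $M$ contains one of $x_{e,u},x_{e,v}$ for each edge $e=uv$, and it contains both if $u,v\notin M$. Adding to $M\cap V$ one end of each uncovered edge gives a vertex cover of size at most $t-|E|=\ell$. This proves Claim~\ref{c-iff}.

\begin{claim}\label{c-free}
$G$ is $(C_4,3P_3,P_3+P_6,2P_4,P_8)$-free.
\end{claim}

None of these five graphs has two vertices with the same closed neighbourhood. So we may shrink $C$, $A_j$ and $B_j$ to single vertices $c$, $a_j$ and $b_j$. Let $H$ be the subgraph induced by the clique $X$ and the independent set $\{b_j:j\in J\}$. The neighbourhood of $a_j$ in $H$ is the clique $S_j\cup\{b_j\}$, and these cliques are pairwise disjoint. Hence $G-c$ is chordal, and no two neighbours of $c$ have another common neighbour. So $G$ is $C_4$-free.

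An induced path in $H$ has at most four vertices. If it has four, then it has the form $b_i,x,x',b_j$ with $x\in F_j\setminus F_i$ and $x'\in F_i\setminus F_j$. No set $F_h$ meets both of the distinct sets $F_i$ and $F_j$. Therefore:
\begin{equation}\label{e-dom}
\text{every vertex $b_h$ has a neighbour on every induced $P_4$ of $H$.}
\end{equation}

Let $P$ be an induced path in $G$. If $P$ avoids $c$, then vertices $a_j$ can only be ends of $P$, so $P$ has at most six vertices. Suppose that $P$ contains $c$. Then it contains at most two vertices $a_j$, both next to $c$. The rest of $P$ consists of at most two paths in $H$, with no edges between them. If there are two, one of them avoids $X$ and so is a single vertex $b_h$. By~\eqref{e-dom}, the other has at most three vertices. In all cases $P$ has at most four vertices in $H$, and at most seven in total. So $G$ is $P_8$-free.

Every induced path on at least three vertices contains $c$ or meets $X$. Hence $G$ is $3P_3$-free. Now let $P$ and $P'$ be two such paths that are disjoint and have no edges between them. One of them, say $P$, contains $c$ and avoids $X$. So $P$ is a subpath of some path $b_i,a_i,c,a_j,b_j$, and $P'$ lies in $H$. Neither path has six vertices, so $G$ is $(P_3+P_6)$-free. If $P$ has at least four vertices, then it contains some $b_h$, and $P'$ has at most three vertices by~\eqref{e-dom}. So $G$ is $2P_4$-free. This proves Claim~\ref{c-free} and the theorem.
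\end{proof}

\section{Conclusions}

Theorems~\ref{t-ghp} and~\ref{t-hard} determine the complexity for all path lengths but one.

\begin{theorem}
Let $t\neq7$. Then \cn{} for $(C_4,P_t)$-free graphs is polynomial-time solvable if $t\le6$ and \NP-complete if $t\ge8$.
\end{theorem}

The case $t=7$ remains open. By Theorems~\ref{t-alg} and~\ref{t-tarjan}, a hardness proof for it would need atoms of unbounded independence number, unless $\NP=\RP$. An algorithm for it would need a substitute for the partition into boundedly many cliques on which Section~\ref{s-pat} is based.

Two further questions arise. First, can Corollary~\ref{c-4p1} be made deterministic without solving \textsc{Exact Matching} in general? Second, the graphs in Section~\ref{s-hard} have large independent sets. Is there an $s$ for which \cn{} is \NP-complete on $(C_4,P_8,sP_1)$-free graphs?

\end{document}
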